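\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bu}{\mathbf{u}}

\title{A polynomial bound for the zero--multiplicity of trinomial recurrences of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every non--degenerate solution of a recurrence $u_{n+k}=au_{n+j}+bu_n$ with rational coefficients has $O(k^4\log k)$ zeros, uniformly in $a$, $b$, $j$ and the initial values. For coprime integers $a,b$ with $a\nmid\operatorname{lcm}(1,\ldots,2k)$, and $j$ coprime to $k$, we show that the largest number of zeros of a nonzero solution is exactly $k(k-1)/2$.
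\end{abstract}

\emph{Key words and phrases:} zero--multiplicity of linear recurrences, trinomials, $p$--adic methods, linear forms in logarithms.

\emph{Mathematics Subject Classification 2020}: 11B37, 11D61, 11J86

\section{Introduction}

The Fibonacci, Padovan and Narayana numbers are all produced by the same kind of rule: each term is a combination of just two earlier ones. In general, a \emph{trinomial recurrence} of order $k$ is a relation
\begin{equation}\label{rec}
u_{n+k}=au_{n+j}+bu_n\qquad\text{for all } n\in\Z,
\end{equation}
where $0<j<k$ and $ab\neq0$. Its characteristic polynomial is $f(x)=x^k-ax^j-b$. Some longer recurrences also fall under \eqref{rec}. For instance, if every term of a sequence is the sum of the $s$ preceding ones, as for the generalized Fibonacci and Lucas numbers, then $u_{n+s+1}=2u_{n+s}-u_n$.

A nonzero complex solution $\bu=(u_n)_{n\in\Z}$ of \eqref{rec} has a unique expression
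\begin{equation}\label{binet}
u_n=\sum_{\alpha\in R}p_\alpha(n)\alpha^n,
\end{equation}
where $R$ is a set of roots of $f$ and the $p_\alpha$ are nonzero polynomials with $\sum_\alpha(1+\deg p_\alpha)\le k$. We call $\bu$ \emph{non--degenerate} if it is nonzero and no quotient of two distinct members of $R$ is a root of unity. The Skolem--Mahler--Lech theorem says that
\[
\cZ(\bu):=\{n\in\Z: u_n=0\}
\]
is then finite. Its size is the \emph{zero--multiplicity} of $\bu$.

Here we bound this size by a polynomial in $k$ for all rational $a,b$ and all initial values, and we find its exact maximum for a large class of coefficients.

\section{The main results}

Throughout, $a$ and $b$ are nonzero rational numbers. The quantity
\[
t:=a^k/b^{k-j}
\]
is unchanged when $u_n$ is replaced by $\lambda^nu_n$. We write $P$ for the largest prime power dividing the numerator of $t$, with $P=1$ if that numerator is $\pm1$. All constants implied by $O$ and $\ll$ are absolute and effective.

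\subsection{Zeros of the fundamental solution}

Let $\mathbf U$ be the solution of \eqref{rec} with $U_0=\cdots=U_{k-2}=0$ and $U_{k-1}=1$. For $p$ coprime to $k$, let $G(p,k)$ be the set of positive integers which are not of the form $pr+ks$ with integers $r,s\ge0$. By Sylvester's formula, it has $(p-1)(k-1)/2$ elements.

\begin{theorem}\label{T1}
If $\gcd(j,k)=1$ and $P\ge2k^2$, then
\[
\cZ(\mathbf U)=\{0,\ldots,k-2\}\cup\bigl(k-1+G(k-j,k)\bigr)\cup\bigl(-1-G(j,k)\bigr).
\]
In particular, $\#\cZ(\mathbf U)=k(k-1)/2$.
\end{theorem}

The condition on $P$ holds whenever $k\ge7$ and $a,b$ are coprime integers with $|a|\ge2$.

\subsection{Zero--multiplicity for arbitrary initial values}

Schmidt \cite{Sch} proved that the number of zeros of any non--degenerate linear recurrence sequence is bounded in terms of its order $k$ alone. The best published general bounds known to us are those of Amoroso and Viada. They are of the form $\exp(k^{O(1)})$ for simple characteristic roots \cite{AV1}, improving on \cite{ESS}, and doubly exponential otherwise \cite{AV2}. Much smaller bounds hold in special situations. Beukers \cite{Beu} showed that a rational sequence of order three has at most six zeros, and Hagedorn \cite{Hag} obtained $2k-3$ for real roots.

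In the opposite direction, Bavencoffe and B\'ezivin \cite{BB} constructed non--degenerate integer sequences of every order $s\ge2$ with at least $s(s+1)/2-1$ zeros. Garc\'ia, G\'omez and Luca \cite{GGL} proved that the generalized Fibonacci sequence of order $s\ge4$ has exactly $s(s-1)/2$ zeros. The distance between the upper and lower bounds leaves the following question.

\begin{problem}\label{prob}
Is the zero--multiplicity of a non--degenerate linear recurrence sequence bounded by a polynomial in its order?
\end{problem}

Both families with quadratically many zeros just quoted satisfy a trinomial recurrence of order $s+1$ with rational coefficients. So this class is the natural first place to look for a negative answer. As far as we know, no polynomial bound was available for it, even for the solutions of $u_{n+k}=u_{n+1}+u_n$. Our main theorem answers Problem~\ref{prob} for the whole class.

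\begin{theorem}\label{T2}
Every non--degenerate complex solution $\bu$ of \eqref{rec} satisfies
\[
\#\cZ(\bu)\ll k^4\log k.
\]
\end{theorem}

The exponent cannot be lowered below $2$. For large $P$ we have the sharp result.

\begin{theorem}\label{T3}
If $\gcd(j,k)=1$ and $P>(2k)^k$, then every nonzero complex solution $\bu$ of \eqref{rec} satisfies
\[
\#\cZ(\bu)\le k(k-1)/2,
\]
and equality holds for $\mathbf U$. For coprime integers $a,b$, the condition on $P$ means that $a\nmid\operatorname{lcm}(1,\ldots,2k)$.
\end{theorem}

We do not settle Problem~\ref{prob} for general recurrences or for trinomials with irrational coefficients. We also do not know whether $O(k^2)$ is the true bound in Theorem~\ref{T2}.

Our proofs use two techniques from \cite{GGL}. One is the application of Kummer's theorem to a lacunary binomial sum. The other is the comparison of an exponential $p$--adic lower bound for a zero with an upper bound from Baker's theory. For arbitrary initial values there is no upper bound for an individual zero. We therefore apply the comparison to the gaps between zeros, and use linear algebra to show that it can fail only $O(k)$ times (Lemma~\ref{spacing}). Interpolation on residue classes is Skolem's method; Young \cite{You} applied it $2$--adically to the generalized Fibonacci numbers.

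\section{Preliminary results}

Suppose that $d=\gcd(j,k)>1$ and that $\bu$ is non--degenerate. Each of the $d$ sequences $(u_{\rho+dn})_n$ is then a non--degenerate solution of a trinomial recurrence of order $k/d$. So it suffices to prove Theorem~\ref{T2} for $d=1$, and \emph{we assume from now on that $\gcd(j,k)=1$}.

If $\lambda^k=b$, replacing $u_n$ by $\lambda^{-n}u_n$ turns \eqref{rec} into
\begin{equation}\label{norm}
u_{n+k}=\tau u_{n+j}+u_n,\qquad \tau^k=t.
\end{equation}
This changes neither the zeros nor the quotients of the roots. For a prime $\ell$, we write $\nu$ for the valuation of $\C_\ell$ with $\nu(\ell)=1$. The field generated by $\lambda$, the roots and the initial values is finitely generated, so we may embed it in $\C_\ell$ whenever we work $\ell$--adically.

Let $h$ be the absolute logarithmic height, and put $H:=h(t)$. We use the following known facts.
\begin{itemize}
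\item (Kummer \cite{Kum}) For $0\le m\le n$ and $n\ge1$, every prime power dividing $\binom nm$ is at most $n$.
\item (Liouville) If $\xi\ne0$ is algebraic of degree at most $d$, then $\bigl|\log|\xi|\bigr|\le d\,h(\xi)$ and $|\nu(\xi)|\log\ell\le d\,h(\xi)$.
\item (A weak form of Dobrowolski's theorem \cite{Dob}) If moreover $\xi$ is not a root of unity, then $h(\xi)\gg d^{-2}$.
\item (Baker--W\"ustholz \cite{BW}, applied to $\delta,\gamma,-1$) If $\delta,\gamma$ are nonzero elements of a number field of degree at most $d$, $n\ge1$ and $\delta\gamma^n\ne1$, then
\begin{equation}\label{baker}
\log|1-\delta\gamma^n|\ge-c_0\,d^6(1+h(\delta))(1+h(\gamma))\log(en),
\end{equation}
where $c_0$ is an absolute constant.
\end{itemize}

We begin with the complex roots of $f$. The triangle in the next proof, and item $(a)$, go back to Bohl \cite{Bohl}; see also \cite{TW}.

\begin{lemma}\label{roots}
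The roots of $f$ have the following properties.
\begin{enumerate}
\item[$(a)$] At most two distinct roots have any given modulus.
\item[$(b)$] If $|t|\le1$, all roots are simple.
\item[$(c)$] Any two roots $\alpha,\beta$ satisfy $h(\alpha/\beta)\le H+2$.
\item[$(d)$] If $a,b\in\{\pm1\}$ and $e^{s_1}>\cdots>e^{s_m}$ are moduli of roots, then
\[
s_r-s_{r'}\ge\frac{(r'-r)^2}{20k^3}\qquad\text{for all } r<r'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a root $\alpha$, put $X=\alpha^k/b$ and $Y=-a\alpha^j/b$. Then
\begin{equation}\label{XY}
X+Y=1,\qquad Y^k/X^j=(-1)^kt.
\end{equation}

$(a)$ The modulus of $\alpha$ determines $|X|$ and $|1-X|$, and hence $X$ up to conjugation. The pair $(X,Y)$ determines $\alpha$, because $\gcd(j,k)=1$.

$(b)$ At a multiple root we have $kX+jY=0$. Then \eqref{XY} gives $|t|=k^k/(j^j(k-j)^{k-j})>1$.

$(c)$ Every root of $x^k-\tau x^j-1$ has height at most $h(\tau)+\log2=H/k+\log2$.

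$(d)$ The real $s$ for which $1,e^{js},e^{ks}$ are the sides of a possibly degenerate triangle form a closed interval $J$ containing $0$. For $s\in J$, define $\varphi,\psi\in[0,\pi]$ by
\[
X=e^{ks+i\varphi},\qquad Y=e^{js-i\psi},\qquad X+Y=1,
\]
and put $\Omega(s)=j\varphi+k\psi$. This function is continuous on $J$. In the interior of $J$ we have $0<\varphi+\psi<\pi$, and differentiation gives $X(k+i\varphi')+Y(j-i\psi')=0$. Therefore
\[
\Omega'=\operatorname{Im}\bigl((k+i\varphi')(j+i\psi')\bigr)
=|j-i\psi'|^2\operatorname{Im}(-Y/X)>0.
\]
Apply \eqref{XY} to a root of modulus $e^{s_r}$ or to its conjugate. We get $s_r\in J$ and $\Omega(s_r)\in\pi\Z$. Thus,
\begin{equation}\label{omega}
\Omega(s_r)-\Omega(s_{r'})\ge\pi(r'-r).
\end{equation}

Let now $s\le0$, so that $|X|\le|Y|\le1$. If $|X|\le1/e$, then $|X|\ge1-|Y|\ge1-e^{-j/k}\ge j/(2k)$. Hence $j/|X|\le3k$ in all cases. The law of cosines gives
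\[
(\cos\varphi)'=k|X|-j\frac{|Y|^2}{|X|}-k\cos\varphi,\qquad
(\cos\psi)'=j|Y|-k\frac{|X|^2}{|Y|}-j\cos\psi,
\]
and both are at most $5k$ in absolute value. Since $|x-y|\le\pi\sqrt{|\cos x-\cos y|/2}$ on $[0,\pi]$, we obtain
\[
|\Omega(s)-\Omega(s')|\le\pi\sqrt{10k^3|s-s'|}\qquad\text{for } s,s'\le0.
\]
The substitution $(s,j)\mapsto(-s,k-j)$ replaces $(\varphi,\psi)$ by $(\varphi,\pi-\varphi-\psi)$, and $\Omega$ by $k\pi-\Omega$. So the same estimate holds for $s,s'\ge0$, and it holds on all of $J$ with $20$ in place of $10$. Comparing with \eqref{omega} proves $(d)$.
\end{proof}

Item $(b)$ of the next lemma is a case of the classical zero estimate for $\ell$--adic exponential polynomials \cite{vdP}, which was applied to recurrences in \cite{vdPS}. We include its short proof.

\begin{lemma}\label{padic}
Let $\ell$ be a prime, $\theta=2/(\ell-1)$, and let $q\in\{1,\ell,\ell^2,\ldots\}$ be minimal with $q\ge k\theta$.
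\begin{enumerate}
\item[$(a)$] We have $q\le4k$ and $\ell^q>2k$. If $\nu(y-1)\ge1/k$, then $\nu(y^{q}-1)\ge\theta$.
\item[$(b)$] Let $F(z)=\sum_{i=1}^mp_i(z)y_i^z$, where $m\ge1$, the $y_i\in\C_\ell$ are distinct with $\nu(y_i-1)\ge\theta$, and the $p_i$ are nonzero polynomials with $\sum_i(1+\deg p_i)\le k$. There are $g\in\Q$ and $z_1,\ldots,z_d\in\C_\ell$, with $d<2k$ and $\nu(z_i)\ge0$, such that
\begin{equation}\label{factor}
\nu(F(z))=g+\sum_{i=1}^d\nu(z-z_i)\qquad\text{for all } z\in\Z.
\end{equation}
\item[$(c)$] If the $p_i$ are constants and $\mu=\min_i\nu(p_i)$, then
\[
\mu\le g\le\mu+\sum_{i<i'}\nu(y_i-y_{i'}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Either $q=1$ or $q<\ell k\theta\le4k$. Also, $\ell^q\ge1+q(\ell-1)>2k$. If $v=\nu(y-1)>0$, then
\[
\nu(y^\ell-1)\ge\min\{\ell v,v+1\}\ge\min\{\ell v,\theta\},
\]
and the last claim follows by iteration.

$(b)$ The numbers $\log y_i$ are distinct and have valuation at least $\theta$. Hence $F$ is a nonzero power series satisfying a linear differential equation of order at most $k$, with constant coefficients, whose characteristic roots have valuation at least $\theta$. It follows by induction that the minimum $\mu_0$ of $\nu(F^{(n)}(0))-n\theta$ over $n\ge0$ is attained at some $n<k$. Since $\nu(n!)\le n\theta/2$, the $n$th Taylor coefficient has valuation at least $\mu_0+n\theta/2$. Some coefficient has valuation at most $\mu_0+(k-1)\theta$.

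Let $g$ be the least valuation of a coefficient, and $d$ the last index attaining it. We have shown that $d\le2(k-1)$. The Weierstrass preparation theorem now gives \eqref{factor}.

$(c)$ Each $y_i^z$ has integral Taylor coefficients, so $g\ge\mu$. The values $F(0),\ldots,F(m-1)$ have valuation at least $g$. Solving the Vandermonde system for the $p_i$ gives the other inequality.
\end{proof}

We also need an elementary statement about sums of two terms of equal growth.

\begin{lemma}\label{small}
Let $E(n)=|1-\delta\gamma^n|$, where $|\delta|\le1$, $|\gamma|=1$ and $\gamma$ is not a root of unity. For every interval $I$ of length $N\ge1$ there is $\eta>0$ such that
\[
E(n)\in[1/(2N),2]\cup[\eta,8N\eta]
\]
for all integers $n\in I$, with at most one exception.
\end{lemma}

\begin{proof}
Let $S$ be the set of integers $n\in I$ with $E(n)<1/(2N)$. We may assume that $\#S\ge2$, and then $|\delta|>1/2$. Write $\gamma=e^{2\pi i\omega}$. If $d$ is a difference of two distinct elements of $S$, then $|\gamma^d-1|<2/N$. So $|d\omega-p|<1/(2N)$ for some integer $p$. Two such pairs $(d,p)$ and $(d',p')$ satisfy $|d'p-dp'|<1$. Thus $\varepsilon=|\omega-p/d|>0$ does not depend on the pair, and $|d\omega-p|=|d|\varepsilon$. Consequently,
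\[
2\varepsilon\le|\delta\gamma^n-\delta\gamma^{n'}|\le2\pi N\varepsilon\qquad\text{for distinct } n,n'\in S.
\]
Let $n^*$ minimize $E$ on $S$, and put $\eta=\max\{\varepsilon,E(n^*)\}$. By the triangle inequality, $\eta\le E(n)\le8N\eta$ for all $n\in S\setminus\{n^*\}$.
\end{proof}

The last two lemmas remove the dependence on the initial values. In both, $R$ is a nonempty set of roots of $f$ in which no quotient of two distinct members is a root of unity, and
\[
\mathbf w_n:=(\alpha^n)_{\alpha\in R}\in\C^R.
\]
The first is the argument of Mignotte, Shorey and Tijdeman \cite{MST} for at most two dominant roots, with a crude but uniform bound.

\begin{lemma}\label{upper}
There is an absolute constant $c_1$ with the following property. Let $S\subset\Z$ be a finite nonempty set of diameter $D$. If the span of $\{\mathbf w_s:s\in S\}$ is a proper subspace of $\C^R$ and contains $\mathbf w_n$, then
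\[
|n-\min S|\le\exp\bigl((k+H+D)^{c_1}\bigr).
\]
\end{lemma}

\begin{proof}
Rescaling the coordinates, we may assume that $\min S=0$. Put $\Lambda=k+H+D\ge2$ and fix $\alpha_0\in R$. Cramer's rule gives a nonzero vector $(d_\alpha)$ annihilating the span, whose nonzero entries are, up to sign, minors of the matrix $((\alpha/\alpha_0)^s)_{\alpha\in R,\,s\in S}$. Thus,
\begin{equation}\label{aux}
\sum_{\alpha\in R}d_\alpha\alpha^n=0.
\end{equation}
By Lemma~\ref{roots}$(c)$, we have $h(d_\alpha)\le\Lambda^{O(1)}$. The $d_\alpha$ lie in the splitting field of $f$, of degree at most $k!$. Moreover, if $|\alpha|\ne|\beta|$, then $|\alpha/\beta|^2-1$ is nonzero, of degree at most $k^4$ and height $O(H+1)$. By Liouville's inequality there is $M=\exp(\Lambda^{O(1)})$, which we take larger than $k!$, $H+2$ and all $h(d_\alpha)$, such that
\[
\bigl|\log|d_\alpha|\bigr|\le M\quad\text{if } d_\alpha\ne0,\qquad
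\bigl|\log|\alpha/\beta|\bigr|\ge1/M\quad\text{if } |\alpha|\ne|\beta|.
\]

Suppose that $n>0$; for $n<0$ we invert the roots. Among the roots with $d_\alpha\ne0$, at most two have maximal modulus, by Lemma~\ref{roots}$(a)$. Dividing \eqref{aux} by the term of one of them gives
\[
|1-\delta\gamma^n|\le k\exp(2M-n/M).
\]
Here $\delta=0$ if there is only one such root. Otherwise, $\gamma$ is the quotient of the two roots and $-\delta$ is the quotient of their coefficients.

If $\delta=0$, then $n\le M^{O(1)}$ at once. If $\delta\gamma^n=1$, then $n=h(\delta)/h(\gamma)\le M^{O(1)}$ by Dobrowolski's theorem. In the remaining case, \eqref{baker} gives $n\le M^{O(1)}\log(en)$, and again $n\le M^{O(1)}$.
\end{proof}

\begin{lemma}\label{spacing}
Suppose that $f$ has simple roots and that $\bu$ is non--degenerate. Let $x_0$ be real, let $n_1,\ldots,n_m\in\cZ(\bu)$, and put $x_i=|n_i-x_0|$ for $i\ge1$. If
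\[
x_1\ge k+H\qquad\text{and}\qquad x_{i+1}\ge\exp(\sqrt{x_i})\quad\text{for } 1\le i<m,
\]
then $m\ll k$.
\end{lemma}

\begin{proof}
We have $x_{i+1}\ge x_i+1$. After discarding $O(1)$ initial terms, we may therefore assume that
\[
x_{i+2}\ge\exp\bigl(\exp(\sqrt{x_i}/2)\bigr)>x_i+\exp\bigl((3x_i)^{c_1}\bigr)\qquad\text{for } 1\le i\le m-2.
\]
Take $R$ as in \eqref{binet}. The $p_\alpha$ are constants, so all the $\mathbf w_{n_i}$ lie in one hyperplane. The set $S=\{n_1,\ldots,n_i\}$ has diameter $D\le2x_i$, so $k+H+D\le3x_i$. Also, $|n_{i+2}-\min S|\ge x_{i+2}-x_i$. By Lemma~\ref{upper}, $\mathbf w_{n_{i+2}}$ is not in the span of $\mathbf w_{n_1},\ldots,\mathbf w_{n_i}$. Hence $\mathbf w_{n_1},\mathbf w_{n_3},\mathbf w_{n_5},\ldots$ are linearly independent, and there are at most $k$ of them.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T3}}

In this section, $\ell$ is the prime dividing $P$, so that $P=\ell^{\nu(t)}$.

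\subsection{Theorem \ref{T1}}

From \eqref{rec} and the initial values, we have
\[
\sum_{n\ge0}U_{k-1+n}x^n=\frac1{1-ax^{k-j}-bx^k},\qquad
\sum_{n\ge0}bU_{-1-n}x^n=\frac1{1+(a/b)x^j-(1/b)x^k}.
\]
Both series have the form $1/(1-Ax^p-Bx^k)$, with $\gcd(p,k)=1$ and $A^k/B^p=\pm t$. The coefficient of $x^n$ in such a series is
\begin{equation}\label{sum}
\sum_{\substack{pr+ks=n\\ r,s\ge0}}\binom{r+s}{r}A^rB^s.
\end{equation}
This sum is empty exactly when $n\in G(p,k)$. We must show that it is nonzero otherwise.

Let $(r,s)$ be the solution with $r$ least, so that $r<k$. The other solutions are $(r+mk,s-mp)$ with $1\le m\le s/p$. The term of such a solution, divided by the term of $(r,s)$, equals
\[
(\pm t)^m\,\frac{\dbinom{r+s+m(k-p)}{m(k-p)}\dbinom{s}{mp}}{\dbinom{r+mk}{r}\dbinom{mk}{mp}}.
\]
By Kummer's theorem, the power of $\ell$ in the denominator is at most
\[
(r+mk)mk<m(m+1)k^2\le(2k^2)^m\le P^m.
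\]
So every such quotient has positive valuation, and \eqref{sum} is nonzero. This gives the stated set of zeros. Its size is
\[
(k-1)+\frac{(k-j-1)(k-1)}2+\frac{(j-1)(k-1)}2=\frac{k(k-1)}2.
\]

\subsection{Theorem \ref{T3}}

We use the form \eqref{norm}, where now $\ell^{\nu(\tau)}>2k$. Multiplying $\bu$ by a constant, we may assume that the initial values are integral and that one of them, $u_{n_0}$, is a unit. Then all $u_n$ are integral. On the solutions of \eqref{norm}, the shift $\mathsf S$ satisfies $\mathsf S^k=1+\tau\mathsf S^j$. The binomial series therefore gives, for all $\rho,z\in\Z$,
\begin{equation}\label{mahler}
u_{\rho+kz}=\sum_{i\ge0}b_i\,z(z-1)\cdots(z-i+1),\qquad b_i=\frac{\tau^iu_{\rho+ij}}{i!}.
\end{equation}
Since $\ell^{\nu(i!)}\le2^{i-1}$ for $i\ge1$, the $b_i$ tend to $0$. So \eqref{mahler} is a power series in $z$ converging on the closed unit disc.

The numbers $\rho=n_0-wj$, with $0\le w\le k-1$, represent all classes modulo $k$. Fix one of them, and note that $\nu(b_w)=\nu(\tau^w/w!)$. For $i=w+d$ with $d\ge1$, we have $i!/w!=d!\binom iw$. By Kummer's theorem,
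\[
\ell^{\nu(i!/w!)}\le2^{d-1}(k-1+d)\le4^{d-1}k<(2k)^d<\ell^{d\nu(\tau)}.
\]
Thus $\nu(b_i)>\nu(b_w)$ for all $i>w$. After division by a $b_i$ of least valuation, the series \eqref{mahler} therefore reduces to a nonzero polynomial of degree at most $w$ over the residue field. By Strassmann's theorem, it has at most $w$ zeros. Summing over the classes gives
\[
\#\cZ(\bu)\le0+1+\cdots+(k-1)=k(k-1)/2.
\]
Equality holds for $\mathbf U$ by Theorem~\ref{T1}. Finally, for coprime integers $a,b$, the number $P$ is the $k$th power of the largest prime power dividing $a$. This gives the last assertion.

\section{Proof of Theorem \ref{T2}}

Let $\bu$ be non--degenerate. We separate three cases according to the numerator and denominator of $t$. In the last two, the roots of $f$ are simple by Lemma~\ref{roots}$(b)$.

\subsection{Case $P>1$}

Take a prime $\ell$ with $\nu(t)\ge1$, and let $q,\theta$ be as in Lemma~\ref{padic}. In the form \eqref{norm}, every root $\alpha$ is an $\ell$--adic unit, and $\nu(\alpha^k-1)=\nu(\tau)\ge1/k$. Put $T=kq\le4k^2$. Then $\nu(\alpha^T-1)\ge\theta$, and the numbers $\alpha^T$, for $\alpha\in R$, are distinct. So Lemma~\ref{padic}$(b)$ applies to $z\mapsto u_{\rho+Tz}$ for each class $\rho$ modulo $T$. Hence,
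\[
\#\cZ(\bu)\le2kT\le8k^3.
\]

\subsection{Case $t=\pm1/N$ with $N\ge2$}

Let $\ell^w$ be the largest prime power dividing $N$, and let $q$ be as in Lemma~\ref{padic}. We use the form \eqref{norm}, where $\nu(\tau)=-w/k$. By the Newton polygon, there are $j$ \emph{small} roots, of valuation $w/(kj)$, and $k-j$ \emph{large} roots, of valuation $-w/(k(k-j))$. These valuations differ by
\[
\kappa:=\frac{w}{j(k-j)}\ge\frac1{k^2}.
\]
Fix a small root $\alpha_0$ and a large root $\beta_0$. For a small root $\alpha$ and a large root $\beta$, the characteristic equation gives
\begin{equation}\label{cluster}
\Bigl(\frac{\alpha}{\alpha_0}\Bigr)^{j}=\frac{1-\alpha^k}{1-\alpha_0^k},\qquad
\Bigl(\frac{\beta}{\beta_0}\Bigr)^{k-j}=\frac{1-\beta_0^{-k}}{1-\beta^{-k}}.
\end{equation}
Both numbers differ from $1$ by an element of valuation at least $1/k$. Write
\[
u_n=\alpha_0^nA(n)+\beta_0^nB(n),
\]
where the two terms collect the small and the large roots in \eqref{binet}.

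By \eqref{cluster}, Lemma~\ref{padic} applies to $A$ on each class modulo any multiple of $jq$, provided that $A\ne0$. The same holds for $B$ and multiples of $(k-j)q$. In particular, each of $A,B$ is either identically zero or has at most $8k^3$ integer zeros. We may thus assume that neither is identically zero, and count only those $n\in\cZ(\bu)$ with $A(n)B(n)\ne0$. They satisfy
\begin{equation}\label{balance}
\kappa n=\nu(B(n))-\nu(A(n)).
\end{equation}

We shall use the moduli $jq$, $(k-j)q$ and
\[
T:=j(k-j)q\le k^3.
\]
Let $T'$ be one of these, and let $\alpha\ne\alpha'$ be in $R$. Then $(\alpha/\alpha')^{T'}-1$ is nonzero, of degree at most $k^2$ and height at most $k^3(H+2)+1$. By Liouville's inequality, its valuation is at most $2k^5(H+2)$. Let $\mu_A,\mu_B$ be the least valuations of the coefficients of $A,B$. By Lemma~\ref{padic}$(c)$, the constants $g_A,g_B$ in \eqref{factor} satisfy, on every class considered,
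\begin{equation}\label{spread}
0\le g_A-\mu_A\le K,\qquad0\le g_B-\mu_B\le K,\qquad K:=2k^7(H+2).
\end{equation}
Put $x_0=(\mu_B-\mu_A)/\kappa$ and $L=2k^2K=4k^9(H+2)$.

\subsubsection{Zeros with $|n-x_0|>L$}

Suppose that $x=n-x_0>L$. Since $\nu(A(n))\ge\mu_A$, equation \eqref{balance} gives $\nu(B(n))\ge\mu_B+\kappa x$. Write $n=\rho+(k-j)qz$, and apply \eqref{factor} to $B$ on this class. By \eqref{spread},
\[
\sum_i\nu(z-z_i)\ge\kappa x-K\ge\frac{x}{2k^2}.
\]
So $\nu(z-z_i)\ge x/(4k^3)$ for some $i$. Assign to $n$ such a pair $(\rho,i)$. There are at most $8k^3$ pairs.

If $n<n'$ receive the same pair, then $z'-z$ is a positive integer of valuation at least $x/(4k^3)$. Since $x>L\ge64k^6$, we get
\[
n'-x_0\ge z'-z\ge2^{x/(4k^3)}\ge\exp(\sqrt x).
\]
As $L\ge k+H$, Lemma~\ref{spacing} shows that each pair is assigned to $O(k)$ zeros.

For $n<x_0-L$ we have $\nu(A(n))\ge\mu_A+\kappa|n-x_0|$, and the same argument applies to $A$ modulo $jq$. This range therefore contains $O(k^4)$ zeros.

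\subsubsection{Zeros with $|n-x_0|\le L$}

Fix a class $n=\rho+Tz$, and apply \eqref{factor} to both $A$ and $B$ on it. With $n_\rho=(g_B-g_A)/\kappa$, equation \eqref{balance} becomes
\begin{equation}\label{near}
\kappa(n-n_\rho)=\sum_i\nu(z-z_i^B)-\sum_i\nu(z-z_i^A).
\end{equation}
Each sum has fewer than $2k$ terms, and all terms are non--negative. By \eqref{spread}, we have $|n_\rho-x_0|\le L$. Put
\[
y=\frac{|n-n_\rho|}{2kT},\qquad Q=\ell^{wq}.
\]
Lemma~\ref{padic}$(a)$ gives $Q\ge2k+1\ge5$. By the choice of $\ell^w$, the integer $N$ divides $(\ell^w)!$, so $H=\log N\le Q^2$. It follows that
\begin{equation}\label{ybound}
y\le L\le Q^{11}.
\end{equation}

At most $8k$ members of the class have $y<2$. For the other zeros, the left side of \eqref{near} has absolute value $2kwqy$. Hence some $z_i^B$ (if $n>n_\rho$) or some $z_i^A$ (if $n<n_\rho$) differs from $z$ by an element of valuation at least $wqy$. Assign to $n$ the sign of $n-n_\rho$ and such an index $i$. There are at most $4k$ possibilities.

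If two zeros with $y<y'$ receive the same sign and index, then $|z'-z|\ge Q^y$. Thus,
\[
y'\ge\frac{|z'-z|}{2k}\ge Q^{y-1}.
\]
Four such zeros would give $y_1\ge2$, $y_2\ge5$, $y_3\ge625$ and $y_4\ge Q^{624}$, contrary to \eqref{ybound}. So the class contains at most $8k+12k$ of the zeros being counted. Summing over the $T\le k^3$ classes gives at most $20k^4$.

Together with the previous range, this shows that $\#\cZ(\bu)\ll k^4$ in this case.

\subsection{Case $t=\pm1$}

Replacing $u_n$ by $|b|^{-n/k}u_n$, we may assume that $a,b\in\{\pm1\}$. Here $H=0$. Let $e^{s_1}>\cdots>e^{s_m}$ be the moduli of the members of $R$. Write
\[
u_n=W_1(n)+\cdots+W_m(n),
\]
where $W_r$ collects the roots of modulus $e^{s_r}$. By Lemma~\ref{roots}$(a)$, it has one or two terms. Factoring out a term whose coefficient has the largest modulus, we obtain
\[
|W_r(n)|=C_re^{s_rn}E_r(n),\qquad E_r(n)=|1-\delta_r\gamma_r^n|,
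\]
where $C_r>0$, $|\delta_r|\le1$, $|\gamma_r|=1$ and $\gamma_r$ is not a root of unity. For a single term, $\delta_r=0$ and the choice of $\gamma_r$ is irrelevant. For two terms, $\gamma_r$ is the quotient of the two roots.

There is at most one $n$ with $W_1(n)=0$. At any other zero of $\bu$, the two largest of the numbers $|W_r(n)|$ are positive and differ by a factor of at most $k$. So there are $r<r'$ such that
\begin{equation}\label{tie}
\bigl|\sigma(n-x_0)+\log E_r(n)-\log E_{r'}(n)\bigr|\le\log k,
\end{equation}
where $\sigma=s_r-s_{r'}$ and $x_0=\sigma^{-1}\log(C_{r'}/C_r)$.

We fix $r<r'$ and count the zeros satisfying \eqref{tie}. By Lemma~\ref{roots}$(d)$, we have $\sigma\ge1/(20k^3)$. Let $L=c_2k^{30}$, where $c_2$ is a sufficiently large absolute constant.

\subsubsection{Zeros with $|n-x_0|>L$}

Suppose that $n<n'$ satisfy \eqref{tie} and that $x=n-x_0>L$. Then $E_r(n)$ and $E_r(n')$ are at most $2ke^{-\sigma x}\le1/2$. Hence $|\delta_r|\ge1/2$, and
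\[
0<|1-\gamma_r^{n'-n}|\le8ke^{-\sigma x}.
\]
The number $\gamma_r$ has degree at most $k^2$ and height at most $2$. Applying \eqref{baker} with $\delta=1$, we find
\[
\log\bigl(e(n'-n)\bigr)\ge\frac{x/(20k^3)-\log(8k)}{3c_0k^{12}}\ge\sqrt x+1,
\]
by the choice of $L$. Thus $n'-x_0\ge\exp(\sqrt x)$, and Lemma~\ref{spacing} leaves $O(k)$ such zeros. The range $n<x_0-L$ is treated in the same way, with $E_{r'}$ in place of $E_r$.

\subsubsection{Zeros with $|n-x_0|\le L$}

Apply Lemma~\ref{small} to $E_r$ and to $E_{r'}$ on the interval $[x_0-L,x_0+L]$. Apart from at most two values of $n$, each of $\log E_r(n)$ and $\log E_{r'}(n)$ lies in one of two fixed intervals of length at most $\log(16L)\ll\log k$. By \eqref{tie}, the remaining $n$ lie in four intervals of length $O(\sigma^{-1}\log k)$. This range therefore contains $O(1+\sigma^{-1}\log k)$ zeros satisfying \eqref{tie}.

\subsubsection{Conclusion}

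Summing over all pairs $r<r'$ and using Lemma~\ref{roots}$(d)$, we arrive at
\[
\#\cZ(\bu)\ll1+\sum_{1\le r<r'\le m}\left(k+\frac{k^3\log k}{(r'-r)^2}\right)\ll k^4\log k.
\]
The three cases cover every nonzero rational $t$, so Theorem~\ref{T2} is proved. \qed

\end{document}
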